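\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\bar\delta}
\newcommand{\eps}{\varepsilon}
\newenvironment{algo}[1]
{\par\medskip\noindent\rule{\textwidth}{0.5pt}\par\noindent\textbf{#1}}
{\par\noindent\rule{\textwidth}{0.5pt}\par\medskip}

\title{Hitting time for Bessel processes:\\ an exact walk with bounded cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
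We construct an algorithm which simulates exactly the first time a Bessel process hits a level lying above its starting point. Its mean number of elementary operations is bounded by an absolute constant, whatever the real dimension $\delta>0$, the starting point and the level. The algorithm also applies to any curved boundary whose modulus of continuity satisfies $\int_0\omega(u)u^{-3/2}\,\dd u<\infty$, with a cost bound that is uniform in $\delta\ge1$. This condition is sharp: when it fails, no algorithm using finitely many values of the boundary is exact. As an application we simulate upward hitting times of the Cox--Ingersoll--Ross process.
\end{abstract}

\section{Introduction}

This paper deals with the simulation of the first time $\tau$ at which a Bessel process of dimension $\delta$ rises to a level or to a curved boundary. Such times describe barrier crossings in the Cox--Ingersoll--Ross (CIR) model of interest rates and the firing of a neuron in Feller's model. Even for a level, the law of $\tau$ is in general given by a series involving Bessel functions and their zeros.

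Deaconu and Herrmann \cite{DH13} introduced for this problem the \emph{walk on moving spheres} (WoMS). They considered an integer dimension and a boundary which is constant, decreasing with bounded derivative, or a decreasing square root. They proved that the walk reaches an $\eps$-neighborhood of the boundary in $O(|\log\eps|)$ steps on average, with a constant depending on $\delta$, and that its outcome converges in law to $\tau$ as $\eps\to0$. In \cite{DH17} they extended the result on levels to every real $\delta\ge1$. Each step of the WoMS keeps at least a fixed fraction of the distance to the level, so neither the logarithm nor the bias can be removed from that algorithm. For the Brownian motion and a class of smooth nondecreasing boundaries, Herrmann and Tanr\'e \cite{HT} obtained an approximation in $O(\sqrt{|\log\eps|})$ steps.

Exact methods for diffusions go back to Beskos and Roberts \cite{BR}. Beskos, Papaspiliopoulos and Roberts \cite{BPR} treated hitting times of smooth boundaries, and Herrmann and Zucca treated levels \cite{HZ19} and exit times from intervals \cite{HZ20}. These methods rest on Girsanov's formula and use the smoothness of the drift and of the boundary, whereas the Bessel drift is singular at the origin and grows with $\delta$. For curved thresholds, the method of \cite{KDB} calls on the approximation of \cite{HT}. For irregular barriers, Pollock, Johansen and Roberts \cite{PJR} decide exactly whether a crossing occurs, and obtain its time up to any prescribed tolerance.

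We prove three results.
\begin{enumerate}
\item The hitting time of a level can be simulated exactly, with a mean number of operations bounded by an absolute constant. This holds for all $\delta>0$ and all starting points below the level (Theorem \ref{thm:level}).
\item Let the boundary, monotone or not, have a modulus of continuity $\omega$ such that
\begin{equation}\label{eq:dini}
\int_0^1\omega(u)\,u^{-3/2}\,\dd u<\infty .
\end{equation}
This covers H\"older boundaries of any exponent larger than $1/2$. Then $\tau\wedge T$ can be simulated exactly at mean cost at most $C(1+1/\delta+\E[\tau\wedge T]/H)$, where $C$ is absolute and $H$ depends only on $\omega$ (Theorem \ref{thm:curve}).
\item If \eqref{eq:dini} fails, no algorithm using finitely many values of the boundary is exact on the corresponding class, whatever its cost (Theorem \ref{thm:iff}). Moreover, for curved boundaries the term $1/\delta$ cannot be replaced by a smaller power of $1/\delta$ (Proposition \ref{prop:lower}).
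\end{enumerate}
We have not optimized the constants, and we report no numerical experiments.

The main tool is a step which lands on the boundary with positive probability. In a thin strip, the exit law is an image kernel multiplied by the mean of a random series with values in $[0,2]$, and rejection sampling applies. Several ingredients are classical. The underlying Volterra equation can be found in \cite{Peskir} for smooth boundaries; see \cite{TM,Lee} for the existence of a density when the H\"older exponent exceeds $1/2$. Random Neumann series for boundary integral equations are the basis of \cite{SS}. We evaluate ours by Devroye's series method \cite{Dev}, with random bounds as in \cite{LKPR}. The drift is removed by a localized Girsanov transformation, as in \cite{CH,HZ20}, combined with the null-collision device used for walks on spheres in \cite{SSJC}. Near the origin we use the moving spheres of \cite{DH13} and a boundary crossing identity of the kind studied in \cite{AP}.

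Section \ref{sec:main} constructs and analyzes the algorithm. Section \ref{sec:opt} contains the optimality results and Section \ref{sec:cir} the application to the CIR process. The Appendix provides a generator needed when $\delta<1$.

\section{Hitting time for Bessel processes}\label{sec:main}

Let $Z$ be the Bessel process of dimension $\delta>0$ starting from $x\ge0$, that is, the nonnegative process such that
\begin{equation}\label{eq:besq}
Z_t^2=x^2+\delta t+2\int_0^tZ_s\,\dd B_s .
\end{equation}
Away from the origin, $\dd Z_t=\dd B_t+\frac{\delta-1}{2Z_t}\,\dd t$. We set $\nu=\delta/2-1$ and $\bd=\max(\delta,1)$.

A \emph{modulus} is a continuous, nondecreasing and concave function $\omega$ on $\R_+$ with $\omega(0)=0$. We denote by $\mathcal L_\omega$ the set of functions $l:\R_+\to\R$ such that $l(0)>x$ and $|l(t)-l(s)|\le\omega(|t-s|)$. For $l\in\mathcal L_\omega$, let
\[
\tau=\inf\{t\ge0;\ Z_t\ge l(t)\}.
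\]
We write $\tau_l$ when $l$ is constant. Throughout this section we suppose the following.

\begin{assumption}\label{ass}
The number $H\in(0,\infty]$ satisfies $\int_0^H\omega(u)u^{-3/2}\,\dd u\le1/20$.
\end{assumption}

Such an $H$ exists if and only if \eqref{eq:dini} holds. For a level we take $\omega=0$ and $H=\infty$. For $\omega(u)=Mu^\alpha$ with $1/2<\alpha\le1$, we take $H=((2\alpha-1)/(40M))^{2/(2\alpha-1)}$. By concavity $\omega(v)\ge v\,\omega(u)/u$ for $v\le u$, so the assumption gives
\begin{equation}\label{eq:half}
\omega(u)\le\sqrt u/40\qquad\text{for }u\le H.
\end{equation}

We measure the \emph{cost} in the real-number model of \cite{Dev}. One unit is charged for each of the following:
\begin{itemize}
\item an arithmetic operation, a comparison, or a value of $\sqrt{\ },\exp,\log,\sin,\cos$;
\item a value of $l$ or of $\omega$;
\item a uniform random variable $U$, or a draw from the sub-probability density $20\,\omega(u)u^{-3/2}$ on $(0,H)$. In the H\"older case this draw is $HU^{2/(2\alpha-1)}$.
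\end{itemize}
Gaussian, inverse Gaussian and Gamma variables can be generated at a mean cost bounded uniformly in their parameters \cite[Chapters IV and IX]{Dev}. Except in Section \ref{sec:opt}, $C$ denotes an absolute constant.

\subsection{The method of images in a rough strip}\label{sec:strip}

Let $w>0$ and $0<h\le\min(w^2/2,H)$. Let $b_+$ and $b_-$ be functions on $[0,h]$ with modulus $\omega$ and $b_\pm(0)=w$. By \eqref{eq:half},
\begin{equation}\label{eq:b}
0.98\,w\le b_\pm\le1.02\,w .
\end{equation}
For $\mu\ge0$, let $Y$ be under $\P^\mu$ a Brownian motion with drift $\mu$ starting from $0$, and let
\[
\sigma=h\wedge\inf\{t\ge0;\ Y_t\notin(-b_-(t),b_+(t))\}.
\]
Our first aim is to simulate the exit point $(\sigma,Y_\sigma)$.

We write a point $(t,y)$ of the strip as $\zeta=(t,i,\rho)$, where $i=\pm1$, $0\le\rho\le b_i(t)$ and $y=i(b_i(t)-\rho)$. An exit point is either \emph{lateral} ($\rho=0$) or \emph{terminal} ($t=h$, $\rho>0$). Densities are taken with respect to $\dd t$ at lateral points and to $\dd y$ at terminal points. With $p_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$, the image kernel is
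\begin{equation}\label{eq:G}
G(u,a,\rho)=\frac{p_u(a-\rho)-p_u(a+\rho)}{2\rho}
=p_u(a-\rho)\,\frac{1-e^{-2a\rho/u}}{2\rho},
\qquad G(u,a,0)=\frac au\,p_u(a).
\end{equation}
It is odd in $a$. The second expression and an elementary maximization in $u$ give
\begin{equation}\label{eq:Gbound}
|G(u,a,\rho)|\le\frac{|a|}{\sqrt{2\pi}\,u^{3/2}},\qquad |G(u,a,0)|\le\frac{0.47}{a^2}.
\end{equation}
Set $g_i(t)=G(t,b_i(t),0)$ and $a_{ij}(s,t)=b_i(t)-ij\,b_j(s)$. For $0<u<t$ and $j=\pm1$, define
\[
k(\zeta;u,j)=\frac{g_j(t-u)\,G(u,a_{ij}(t-u,t),\rho)}{G(t,b_i(t),\rho)} .
\]
We compare this kernel with the following sub-probability density in $(u,j)$:
\[
\pi_i(u,i)=10\,\omega(u)u^{-3/2}\mathbf 1_{\{0<u<H\}},\qquad
\pi_i(u,-i)=w^{-2}\mathbf 1_{\{0<u<w^2/2\}}.
\]

\begin{lemma}\label{lem:kernel}
We have $|k(\zeta;u,j)|\le\frac12\pi_i(u,j)$.
\end{lemma}

\begin{proof}
Write $s=t-u$ and $b=b_i(t)$. By continuity we may suppose $\rho>0$. We use \eqref{eq:b} and the inequality $v^{3/2}e^{-cv}\le(3/(2ec))^{3/2}$.

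\emph{Step 1: $j=i$.} Since $\rho\le b$,
\[
G(t,b,\rho)\ge\frac1{2\rho}\int_{b-\rho}^b\frac zt\,p_t(z)\,\dd z\ge\frac{g_i(t)}4 .
\]
We claim that $g_i(s)\le3g_i(t)$. If $s\ge t/2$, the Cauchy--Schwarz inequality and \eqref{eq:half} give $b^2/t\le b_i(s)^2/s+1/1600$. Hence $g_i(s)/g_i(t)\le1.041\cdot2^{3/2}e^{1/3200}<3$. If $s<t/2$, then
\[
\frac{b_i(s)^2}{2s}-\frac{b^2}{2t}\ge\frac{b_i(s)^2-b^2/2}{2s}\ge0.22\,\frac{w^2}s\ge0.44\,\frac ts ,
\]
so that $g_i(s)/g_i(t)\le1.041\,(t/s)^{3/2}e^{-0.44t/s}<3$. As $|a_{ii}|\le\omega(u)$, \eqref{eq:Gbound} now yields
\[
|k|\le12(2\pi)^{-1/2}\omega(u)u^{-3/2}\le5\,\omega(u)u^{-3/2}.
\]

\emph{Step 2: $j=-i$.} Here $a_{ij}=a=b+b'$ with $b'=b_j(s)$. Put $v=t/u\ge1$. We have $(a-\rho)^2/u\ge(b-\rho)^2/t+b'^2/u$, and $z\mapsto1-e^{-z}$ is concave. Thus \eqref{eq:G} gives
\[
\frac{G(u,a,\rho)}{G(t,b,\rho)}\le\sqrt v\,e^{-b'^2/2u}\cdot\frac{av}b\le2.05\,v^{3/2}e^{-0.96v}<1 .
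\]
Finally $g_j(s)\le0.47/b'^2\le1/(2w^2)$.
\end{proof}

Starting from $\zeta=(t,i,\rho)$, we run a Markov chain backward in time. Draw $(u,j)$ from $\pi_i$. If the draw returns no value, or if $u\ge t$, this move and all later ones have weight $0$. Otherwise the chain moves to $(t-u,j,0)$, and the move has weight $-k(\zeta;u,j)/\pi_i(u,j)$. By Lemma \ref{lem:kernel}, the successive weights $\xi_1,\xi_2,\dots$ lie in $[-\frac12,\frac12]$. Therefore
\begin{equation}\label{eq:S}
S(\zeta)=1+\xi_1+\xi_1\xi_2+\xi_1\xi_2\xi_3+\cdots\in[0,2].
\end{equation}
Let $\varphi(\zeta)=g_i(t)$ at lateral points and $\varphi(\zeta)=2\rho\,G(h,b_i(h),\rho)$ at terminal points.

\begin{proposition}\label{prop:density}
Under $\P^\mu$, the exit point has density $e^{\mu y-\mu^2t/2}\,\varphi(\zeta)\,\E[S(\zeta)]$.
\end{proposition}

\begin{proof}
By the Cameron--Martin formula we may suppose $\mu=0$. Let $M_j(\dd s)$ be the probability of exiting through the side $j$ during $\dd s$. Let $F(t,\cdot)$ be the density of $Y_t$ on the event that no lateral exit has occurred up to time $t$. The strong Markov property gives, for every $t$ and almost every $z\in\R$,
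\begin{equation}\label{eq:fortet}
F\bigl(t,i(b_i(t)+z)\bigr)=p_t(b_i(t)+z)-\sum_j\int_0^tp_{t-s}(a_{ij}(s,t)+z)\,M_j(\dd s).
\end{equation}

\emph{Step 1: lateral points.} For $z>0$ the left-hand side vanishes. The right-hand side is smooth in $z>0$ and can be differentiated under the integral, because $a_{ij}+z$ stays away from $0$ when $s$ is close to $t$. Hence, for all $z>0$,
\[
G(t,b_i(t)+z,0)=\sum_j\int_0^tG(t-s,a_{ij}+z,0)\,M_j(\dd s).
\]
We integrate in $t$ against a continuous function with compact support in $(0,h)$ and let $z\downarrow0$. Bounded convergence applies to the left-hand side and to the term $j=-i$. For $j=i$, write
\[
G(u,a+z,0)=G(u,z,0)+\bigl[G(u,a+z,0)-G(u,z,0)\bigr].
\]
The first term is the density of the Brownian hitting time of $z$, which converges weakly to the Dirac mass at $u=0$. The bracket tends to $G(u,a,0)$ and is bounded by the integrable function $|a|\sup|p_u''|\le\omega(u)u^{-3/2}$. It follows that $M_i$ has a density $f_i$, and that almost everywhere
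\begin{equation}\label{eq:volterra}
f_i(t)=g_i(t)-\sum_j\int_0^tG(t-s,a_{ij}(s,t),0)\,f_j(s)\,\dd s .
\end{equation}
By \eqref{eq:Gbound}, the integral operator in \eqref{eq:volterra} has norm at most $1/20+h/(2w^2)<1$ on $L^1((0,h)\times\{\pm1\})$. So $f$ is the sum of its Neumann series. The $n$th term of this series is $g_i(t)\E[\xi_1\cdots\xi_n]$, for the chain started at $(t,i,0)$. Thus $f_i(t)=g_i(t)\E[S(t,i,0)]$.

\emph{Step 2: terminal points.} Subtract \eqref{eq:fortet} at $z=\rho$, where both sides vanish, from \eqref{eq:fortet} at $z=-\rho$. Using Step 1 we obtain
\[
F(h,y)=\varphi(\zeta)\Bigl(1-\sum_j\int_0^hk(\zeta;u,j)\,\E[S(h-u,j,0)]\,\dd u\Bigr)=\varphi(\zeta)\,\E[S(\zeta)].\qedhere
\]
\end{proof}

It remains to find an envelope. At terminal points, $e^{\mu y-\mu^2h/2}\varphi\le p_h(y-\mu h)$. By \eqref{eq:half} we have $(b_i(t)-\mu t)^2\ge\frac12(w-\mu t)^2-t/1600$. So at lateral points,
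\[
e^{\mu y-\mu^2t/2}\varphi\le\frac{b_i(t)}t\,p_t(b_i(t)-\mu t)\le\frac32\cdot\frac wt\,p_{2t}(w-\mu t).
\]
Now $\frac wtp_{2t}(w-\mu t)$ is the density of the hitting time of $w$ by $\sqrt2B_t+\mu t$. This time is inverse Gaussian if $\mu>0$, and has the law of $w^2/(2B_1^2)$ if $\mu=0$. Let $q$ be the function given by these upper bounds, on two copies of $(0,\infty)$ and one copy of $\R$. Its total mass is $4$.

\begin{algo}{Algorithm (E1): exit from a strip.}
\begin{enumerate}
\item Draw $\zeta$ with density $q/4$ and two independent uniform variables $U,U'$. Start again if $\zeta$ is not an exit point of the strip, or if $Uq(\zeta)>e^{\mu y-\mu^2t/2}\varphi(\zeta)$.
\item Compute the partial sums $S_n=1+\dots+\xi_1\cdots\xi_n$ of \eqref{eq:S} until $|S_n-2U'|>2^{-n}$. Start again if $S_n<2U'$.
\end{enumerate}
\textbf{Outcome:} the point $\zeta$.
\end{algo}

Since $|S-S_n|\le2^{-n}$, the second test accepts when $2U'<S$. It is undecided after $n$ terms with probability at most $2^{1-n}$. By Proposition \ref{prop:density}, the outcome has the law of $(\sigma,Y_\sigma)$ under $\P^\mu$, and each trial succeeds with probability $1/8$. The mean cost of (E1) is therefore at most $C$, whatever $w$, $h$, $b_\pm$ and $\mu$.

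\subsection{Exact simulation of the first hitting time}

A \emph{step} from $z$ is a random pair with the law of $(\theta,Z_\theta)$, where $Z$ starts from $z$ and $\theta$ is a stopping time of a filtration in which $Z$ is a Bessel process.

\subsubsection{Steps away from the origin}

Let $z\ge\frac25\sqrt{\bd}$, and take a strip as in Section \ref{sec:strip} with $w\le1/6$. We center it on a curve $m$ and compare $Y=Z-m$ with a Brownian motion with drift $\mu$. We use one of two choices:
\begin{equation}\label{eq:choice}
\text{(B)}\quad m(s)=z,\ \ \mu=\frac{\bd-1}{2z};\qquad\qquad
\text{(T)}\quad m(s)=\sqrt{z^2+(\bd-1)s},\ \ \mu=0 .
\end{equation}
In both cases $m'+\mu=(\bd-1)/(2m)$. So, inside the strip, $Y$ has drift $\mu+\beta(s,Y_s)$, where
\[
\beta=\partial_yA,\qquad A(s,y)=\frac{\delta-1}2\log\Bigl(1+\frac y{m(s)}\Bigr)-\frac{\bd-1}2\,\frac y{m(s)} .
\]
Set $V=\partial_sA+\mu\beta+\frac12(\beta^2+\partial_y\beta)$ and $\kappa=11+3\mu$.

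In the strip, $|y|\le1/5\le m/2$ and $|\delta-1|/(2m^2)\le25/8$. Hence $|\partial_y\beta|\le25/2$. If $\delta\ge1$, then
\[
|\beta|=\frac{(\delta-1)|y|}{2m(m+y)}\le\frac54,\qquad
|\partial_sA|=\frac{(\delta-1)\,m'y^2}{2m^2(m+y)}\le1 .
\]
If $\delta<1$, then $|\beta|\le5/2$ and $\partial_sA=0$. So in every dimension
\begin{equation}\label{eq:AV}
|A|\le1/2,\qquad|V|\le\kappa .
\end{equation}

\begin{algo}{Algorithm (E2): a step in a strip.}
\begin{enumerate}
\item Draw an exponential variable $\mathcal E$ of rate $\kappa$. Run (E1) with $h$ replaced by $h\wedge\mathcal E$, and call $(\theta,y)$ its outcome.
\item Accept with probability $\frac14e^{A(\theta,y)}\bigl(1-\kappa^{-1}V(\theta,y)\mathbf 1_{\{\theta=\mathcal E\}}\bigr)$. Otherwise start again.
\end{enumerate}
\textbf{Outcome:} the pair $(\theta,m(\theta)+y)$.
\end{algo}

\begin{lemma}\label{lem:girsanov}
Algorithm \textup{(E2)} produces, at mean cost at most $C$, a step from $z$ with $\theta\le\sigma$. For every set $E$ of exit points of the strip,
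\begin{equation}\label{eq:minor}
\P\bigl((\theta,y)\in E\bigr)\ge e^{-1/2}\,\E^\mu\bigl[e^{-\kappa\sigma};\ (\sigma,Y_\sigma)\in E\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Stop $Z$ at $\sigma$, or earlier at the first ring of a clock whose rate at time $s$ is $\kappa-V(s,Y_s)\ge0$. Call this time $\theta$. By the formulas of Girsanov and It\^o, the law of $Y$ up to a stopping time $s\le\sigma$ has density $\exp(A(s,Y_s)-\int_0^sV)$ with respect to $\P^\mu$. Given the path, the clock is silent up to $s$ with probability $\exp(-\kappa s+\int_0^sV)$. The integrals cancel, and for bounded $\chi$,
\[
\E[\chi(\theta,Y_\theta)]=\E^\mu\Bigl[e^{-\kappa\sigma}(e^A\chi)(\sigma,Y_\sigma)
+\int_0^\sigma\bigl((1-V/\kappa)e^A\chi\bigr)(s,Y_s)\,\kappa e^{-\kappa s}\,\dd s\Bigr].
\]
This says that the density of $(\theta,Y_\theta)$ with respect to the proposal is four times the acceptance probability, which lies in $[0,1]$ by \eqref{eq:AV}. So the algorithm is exact and needs four trials on average. The first term gives \eqref{eq:minor}.
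\end{proof}

\subsubsection{Steps near the origin}

\begin{lemma}\label{lem:origin}
Let $z\le\frac25\sqrt{\bd}$. At mean cost at most $C$, one can simulate a step from $z$ such that $\theta\le1$, $Z\le\frac9{10}\sqrt{\bd}$ on $[0,\theta]$, and $\P(\theta\ge1/450)\ge2/5$.
\end{lemma}

\begin{proof}
\emph{First case: $\delta\ge1$.} We show that the step of the WoMS remains valid for real $\delta$. Let $W$ be a Brownian motion and $X$ an independent Bessel process of dimension $\delta-1$, both starting from $0$ (with $X=0$ if $\delta=1$). By additivity \cite{SW}, the processes
\[
Z=\sqrt{(z+W)^2+X^2},\qquad R=\sqrt{W^2+X^2}
\]
are Bessel processes of dimension $\delta$ in the filtration of $(W,X)$. Let $\theta$ be the first positive time at which $R$ reaches $\psi(s)=\sqrt{\delta s\log(e/4s)}$, $0<s\le e/4$. By \cite[Proposition 2.2 and Appendix]{DH13} (see also \cite{DH17}), $\theta$ has the law of $\frac e4\exp(-2\Gamma/\delta)$, where $\Gamma$ is a standard Gamma variable of shape $\delta/2+1$. We have $Z\le z+\max\psi=z+\sqrt\delta/2$ on $[0,\theta]$. Since $\E[2\Gamma/\delta]\le3$ and $\log(450e/4)>5$, Markov's inequality gives $\P(\theta<1/450)\le3/5$.

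To find the position, put $\Theta_t=W_t/R_t$. For fixed $t$, the beta--gamma algebra shows that $\Theta_t$ is independent of $R_t$. By the Markov property it is independent of $(R_s,s\ge t)$. Time inversion preserves the law of $(W,X)$ \cite{SW}, so $\Theta_t$ is also independent of $(R_s,s\le t)$. (This is the beta--gamma intertwining of \cite{CPY}.) The law of $\Theta_t$ does not depend on $t$. Approximating $\theta$ from above by discrete stopping times of $R$, and using $R_\theta>0$, we find that $\Theta_\theta$ is independent of $\theta$ and has the law of $\Theta_1$. So
\[
Z_\theta^2=z^2+2z\,\Theta_\theta\,\psi(\theta)+\psi(\theta)^2
\]
is simulated, together with $\theta$, from one Gaussian and two Gamma variables.

\emph{Second case: $\delta<1$.} Let $\theta$ be the hitting time of the line $\frac45(1-s)$. Almost surely $\theta<1$. Doob's inequality for $Z^2$ gives
\[
\P(\theta<1/450)\le\frac{4/25+1/450}{(16/25)(449/450)^2}<\frac12 .
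\]
The process $(1-s)Z_{s/(1-s)}$ is the Bessel bridge from $z$ to $0$. Up to a time $s<1$, the law of this bridge has density $(1-s)^{-\delta/2}\exp\bigl(\frac{z^2}2-\frac{Z_s^2}{2(1-s)}\bigr)$ with respect to that of $Z$ \cite[Chapter XI, \S3]{RY}. The bridge hits the line at $\theta'=\tau_{4/5}/(1+\tau_{4/5})$. Therefore
\[
\P(\theta\in\dd s)=e^{8/25-z^2/2}\,(1-s)^{\delta/2}e^{-8s/25}\,\P(\theta'\in\dd s).
\]
We draw $\theta'$ by Proposition A of the Appendix and accept it with probability $(1-\theta')^{\delta/2}e^{-8\theta'/25}$. The mean number of trials is at most $e^{8/25}$.
\end{proof}

\subsubsection{Hitting time of a given level and of a curved boundary}

We first describe a \emph{block} of steps in the normalized situation
\begin{equation}\label{eq:norm}
H\ge1,\qquad l(0)\ge\sqrt{\bd}.
\end{equation}
By \eqref{eq:half}, we then have $l\ge0.95\sqrt{\bd}$ on $[0,2]$.

\begin{algo}{Algorithm (E3): one block.}
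Start from $(t,z)=(0,x)$. While $t<1$ and $z<l(t)$, make one of the following steps from $z$ and replace $(t,z)$ by $(t+\theta,Z_\theta)$.
\begin{itemize}
\item[(B)] \emph{Boundary step.} If $w:=l(t)-z\le1/6$, run (E2) with the choice (B) in \eqref{eq:choice} and
\[
b_+(s)=l(t+s)-z,\qquad b_-=w,\qquad h=w^2/2 .
\]
\item[(T)] \emph{Tube step.} Otherwise, if $z>\frac25\sqrt{\bd}$, run (E2) with the choice (T) and
\[
b_+=b_-=w=1/15,\qquad h=\min(1/450,s^*).
\]
Here $s^*$ solves $m(s^*)=l(t)-1/12$, and $s^*=\infty$ if $\bd=1$.
\item[(O)] \emph{Step near the origin.} Otherwise, make the step of Lemma \ref{lem:origin}.
\end{itemize}
\textbf{Outcome:} the pair $(t,z)$. We say that the block ends with a \emph{hit} if $z=l(t)$.
\end{algo}

\begin{algo}{Algorithm (E4): the exact walk.} Fix $T\in(0,\infty]$.

\noindent\textbf{Initialization:} $(t,z)=(0,x)$.

\noindent\textbf{Iteration:} While $t<T$ and $z<l(t)$, set $r=\min(l(t)^2/\bd,H)$. Run (E3) from $z/\sqrt r$ with the boundary $s\mapsto l(t+rs)/\sqrt r$, and call $(t',z')$ its outcome. Replace $(t,z)$ by $(t+rt',\sqrt r\,z')$.

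\noindent\textbf{Outcome:} $t\wedge T$.
\end{algo}

The rescaled boundary has modulus $\omega(ru)/\sqrt r$, which satisfies Assumption \ref{ass} with $H/r\ge1$. So \eqref{eq:norm} holds in each block.

When the boundary is a level and $\delta<1$, we add a \emph{shortcut}. The first time a step (O) is called for, the position is below half of the level. We then draw the whole remaining time by Proposition A and stop. Let $\mathcal N$ be the total cost of (E4).

\begin{theorem}\label{thm:level}
There is an absolute constant $C$ such that, for all $\delta>0$ and $0\le x<l$, the outcome of Algorithm \textup{(E4)}, with $T=\infty$ and the shortcut, has the law of $\tau_l$, and
\[
\E[\mathcal N]\le C .
\]
\end{theorem}

\begin{theorem}\label{thm:curve}
There is an absolute constant $C$ with the following property. Let $\delta>0$, $x\ge0$ and $l\in\mathcal L_\omega$, and suppose that Assumption \ref{ass} holds. Let $T\in(0,\infty]$ satisfy $\E[\tau\wedge T]<\infty$. Then Algorithm \textup{(E4)} stops almost surely, its outcome has the law of $\tau\wedge T$, and
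\begin{equation}\label{eq:cost}
\E[\mathcal N]\le C\Bigl(1+\frac1\delta+\frac{\E[\tau\wedge T]}H\Bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Steps 1 and 2 concern one block, under \eqref{eq:norm}.

\emph{Step 1: no crossing is missed.} Every step starts before time $1$ and lasts at most $1$. During a step (O), $Z\le0.9\sqrt{\bd}<l$. During a step (T),
\[
Z\le l(t)-\tfrac1{12}+\tfrac1{15}=l(t)-\tfrac1{60},
\]
while $l$ varies by at most $\sqrt h/40<1/800$. A step (B) starts from $z\ge0.95\sqrt{\bd}-1/6>\frac25\sqrt{\bd}$, so Lemma \ref{lem:girsanov} applies. The upper side of its strip is the boundary itself, so it stops no later than the first contact.

By the strong Markov property, any fixed number of successive steps can thus be realized on a single Bessel path, at stopping times not larger than $\tau$. A hit occurs exactly when $\tau$ is reached. Letting the number of steps tend to infinity, we get the same statement for any run which is almost surely finite.

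\emph{Step 2: a block has bounded mean cost.} We show that each kind of step makes progress with probability at least an absolute constant $p>0$.

Consider a step (B), and let $h'=\min(w^2/2,w/\mu)$. Under $\P^\mu$, write $Y_s=W_s+\mu s$. By scaling, the event
\[
\Bigl\{W_{h'}\ge2\sqrt{h'},\ \min_{[0,h']}W>-\sqrt{h'}\Bigr\}
\]
has an absolute positive probability. On this event $Y>-w$ on $[0,h']$. Moreover $w=\sqrt{2h'}$ or $w=\mu h'$, so
\[
Y_{h'}\ge2\sqrt{h'}+\mu h'>w+\sqrt{h'}/40\ge b_+(h').
\]
Thus $Y$ exits through the upper side before $h'$. Since $\kappa h'\le11w^2/2+3w<1$, \eqref{eq:minor} shows that the step ends with a hit with probability at least $p$.

Consider a step (T). Under $\P^0$, the exit point is terminal with probability at least $1-h/w^2\ge1/2$, and $\kappa h<1$. By \eqref{eq:minor}, $\theta=h$ with probability at least $p$. In that case either $\theta=1/450$ or $\theta=s^*$. If $\theta=s^*$, the new distance to the boundary is at most $\frac1{12}+\frac1{15}+\frac1{800}<\frac16$, so the next step, if any, is a step (B).

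A step (O) lasts at least $1/450$ with probability at least $2/5$.

From any state, therefore, with probability at least $p^2$, the next two steps end the block or advance the time by at least $1/450$. The mean number of steps in a block is at most $900/p^2$. The conditional mean cost of each step is bounded, so a block has mean cost at most $C$.

\emph{Step 3: the number of blocks.} Say that a block is of the first kind if $r=l(t)^2/\bd$. Its rescaled boundary is then at most $\sqrt{\bd}+1/40$ at time $1$. By additivity, $Z_1^2$ is stochastically larger than a chi-square variable $\chi^2_\delta$. By Step 1, the block ends with a hit with conditional probability at least
\[
\P\bigl(\chi^2_\delta\ge(\sqrt{\bd}+1/40)^2\bigr)\ge C^{-1}\min(1,\delta).
\]
Indeed, for $\delta\ge1$ this probability is continuous and positive, and it has a positive limit at infinity by the central limit theorem. For $\delta<1$, the density of $\chi_\delta^2$ is at least $\delta/C$ on $[2,3]$. So there are on average at most $C(1+1/\delta)$ blocks of the first kind.

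The other blocks have $r=H$. Each of them, unless it is the last block of the run, lasts at least $H$ and ends before $\tau\wedge T$. Among the first $n$ blocks there are thus at most $1+(\tau\wedge T)/H$ of them. We take expectations and let $n\to\infty$. With Step 2 this gives \eqref{eq:cost}. In particular the run is almost surely finite, and by Step 1 its outcome has the law of $\tau\wedge T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
We have $H=\infty$ and $\E[\tau_l]=(l^2-x^2)/\delta<\infty$. For $\delta\ge1$ the result is thus contained in Theorem \ref{thm:curve}.

Let $\delta<1$. In each block the rescaled level is $1$, and steps (B) and (T) keep the path above $2/5-1/6>1/5$. If a block ends with neither a hit nor the shortcut, the path has therefore stayed in $(1/5,1)$ during $[0,1]$. The drift is negative, so this forces $B_1>-4/5$. The number of blocks is then dominated by a geometric variable with success probability $\P(B_1\le-4/5)$. By Proposition A, the shortcut is exact and has mean cost at most $C$.
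\end{proof}

\begin{remark}
For the decreasing boundaries of \cite{DH13}, which satisfy $l'\ge-\Delta$, we have $H=(40\Delta)^{-2}$ and $\E[\tau]\le l(0)^2/\delta$. So $\tau$ itself is simulated exactly, at mean cost at most $C(1+(1+\Delta^2l(0)^2)/\delta)$. Their square root boundary is the case $b>0$ of Section \ref{sec:cir}. As in \cite{DH13,DH17}, we do not treat boundaries lying below the starting point.
\end{remark}

\section{Optimality of the results}\label{sec:opt}

Fix $\delta>0$, $x\ge0$, $T\in(0,\infty)$ and a modulus $\omega$. A \emph{sampler} is a sequence of measurable rules. From a random seed and the values of $l$ already seen, each rule either chooses a new time at which to evaluate $l$, or stops with an outcome. The rules may depend on $\delta$, $x$, $T$ and $\omega$ in any way, and all other computations are free. The sampler is \emph{exact on $\mathcal L_\omega$} if, for every $l\in\mathcal L_\omega$, it stops almost surely and its outcome has the law of $\tau\wedge T$.

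\begin{theorem}\label{thm:iff}
There is a sampler which is exact on $\mathcal L_\omega$ if and only if $\int_0^1\omega(u)u^{-3/2}\,\dd u<\infty$.
\end{theorem}

\begin{proposition}\label{prop:lower}
Let $L>x$, and let $a>0$ satisfy $\omega(a)\ge L$. On the input $l\equiv L$, any sampler which is exact on $\mathcal L_\omega$ evaluates the boundary on average at least $\E[\tau_L\wedge T]/(2a)-1$ times.
\end{proposition}

Take $x=0$ and $L^2=2\delta T$. Doob's inequality gives $\E[\tau_L\wedge T]\ge T/2$. For $\omega(u)=u$ and $T=1/\delta$, the lower bound is then of order $1/\delta$ as $\delta\to0$, so \eqref{eq:cost} is attained up to a constant factor. For $\omega(u)=u^\alpha$ and $T=1$, it is of order $\delta^{-1/(2\alpha)}$, while $T/H$ does not depend on $\delta$. As $\alpha$ can be arbitrarily close to $1/2$, the term $1/\delta$ in \eqref{eq:cost} cannot be replaced by $\delta^{-\gamma}$ with $\gamma<1$.

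Both proofs use the same perturbation. For a bounded open interval $I\subset(0,\infty)$, let
\[
l_I(s)=L-\omega\bigl(\operatorname{dist}(s,\R\setminus I)\bigr).
\]
This function belongs to $\mathcal L_\omega$, because $\omega$ is subadditive. If a run on the input $L$ makes no evaluation in $I$, then the run on $l_I$ with the same seed is identical.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Sufficiency follows from Theorem \ref{thm:curve}. Suppose that the integral diverges and that an exact sampler exists. In this proof $C$ may depend on all the fixed parameters.

\emph{Step 1: choice of the boundary.} Fix $L>x$ and run the sampler on $l\equiv L$. Let $\theta$ be the outcome and $Q$ the finite set of evaluation times. Since $\P(0<\theta<T)>0$, there is $\eta>0$ such that
\[
E=\{2\eta\le\theta\le T-\eta,\ Q\cap(\theta-2\eta,\theta)=\emptyset\}
\]
has positive probability. There is then $t_0\in[2\eta,T-\eta]$ such that
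\[
\limsup_{\eps\to0}\eps^{-1}\,\P(E,\ t_0\le\theta\le t_0+\eps)>0 .
\]
Otherwise $t\mapsto\P(E,\theta\le t)$ would be continuous with vanishing right derivative, hence constant.

Let $I=(t_0-\eta,t_0)$, and let $\tilde\tau$ be the hitting time of $l_I$. For $\eps<\eta$, no evaluation falls in $I$ on the event $E\cap\{t_0\le\theta\le t_0+\eps\}$. Exactness for $l_I$ implies
\begin{equation}\label{eq:contra}
\limsup_{\eps\to0}\eps^{-1}\,\P(t_0\le\tilde\tau\le t_0+\eps)>0 .
\end{equation}
We shall prove that this probability is in fact $o(\eps)$.

\emph{Step 2: a survival estimate.} By concavity and the divergence of the integral, $\omega(u)/u\to\infty$ as $u\to0$. Choose $0<\eta'\le\eta/2$ such that $u/L\le\min(\omega(u)/2,L/4)$ for $u\le\eta'$. We claim that
\begin{equation}\label{eq:Pi}
\Pi(\rho):=\P_{L-\rho}\bigl(Z_u<L-\omega(u)\text{ for }0<u\le\eta'\bigr)=o(\rho)\qquad\text{as }\rho\to0 .
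\end{equation}
Let $\rho<L/4$, $X_u=\rho-B_u$ and $\sigma=\eta'\wedge\inf\{u;\ X_u=L/4\}$. Until $Z$ reaches $L/2$ its drift is at least $-1/L$, so $L-Z_u\le X_u+u/L$. In particular $Z$ does not reach $L/2$ before $\sigma$. The event in \eqref{eq:Pi} therefore implies $X_u>\omega(u)/2$ on $[0,\sigma]$, and then $X_\sigma\ge\min(L/4,\omega(\eta')/2)$.

Let $\mathbf B$ be a three-dimensional Brownian motion and $R=|\rho e_1+\mathbf B|$. Up to $\sigma$, the law of $X$ restricted to positive paths has density $\rho/R_\sigma$ with respect to the law of $R$. Hence
\begin{equation}\label{eq:bes3}
\Pi(\rho)\le C\rho\,\P\bigl(R_u>\omega(u)/2\text{ for all }u\le\sigma\bigr),
\end{equation}
where $\sigma$ is now defined from $R$.

The Dvoretzky--Erd\H os test \cite[Theorem 3.22]{MP} states that $\liminf_{t\to\infty}|\mathbf B_t|/f(t)=0$ almost surely if $f>0$ is nondecreasing and $\int_1^\infty f(t)t^{-3/2}\,\dd t=\infty$. We apply it to $f(t)=t\,\omega(1/t)$ and invert time. This gives $\liminf_{u\to0}|\mathbf B_u|/\omega(u)=0$. Almost surely, then, there is $u\le\eta'$ with $|\mathbf B_u|<\omega(u)/4$ and $\max_{[0,u]}|\mathbf B|<L/8$. So the event in \eqref{eq:bes3} fails for all small $\rho$, and \eqref{eq:Pi} follows by dominated convergence.

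\emph{Step 3: conclusion.} With respect to $y^{\delta-1}\dd y$, the transition density of $Z$ is
\[
s^{-1}(xy)^{-\nu}e^{-(x^2+y^2)/2s}I_\nu(xy/s).
\]
It is symmetric and locally bounded on $\R_+^2$. We reverse the path on $[t_0-\eta',t_0]$, bound this density at $s=t_0-\eta'$, and use the Markov property at $t_0$. This yields
\[
\P(t_0\le\tilde\tau\le t_0+\eps)\le C\int_0^L(L-\rho)^{\delta-1}\,\Pi(\rho)\,\P_{L-\rho}(\tau_L\le\eps)\,\dd\rho .
\]
To go from $L-\rho$ to $L$, the process $Z^2$ must increase by at least $L\rho$. By \eqref{eq:besq} and the Burkholder--Davis--Gundy inequality, its increment over $[0,\tau_L\wedge\eps]$ has fourth moment at most $C\eps^2$. Hence $\P_{L-\rho}(\tau_L\le\eps)\le C\min(1,\eps^2\rho^{-4})$.

Since $\int_0^\infty\rho\min(1,\eps^2\rho^{-4})\,\dd\rho=\eps$, we obtain for each fixed $\rho_0<L/2$
\[
\P(t_0\le\tilde\tau\le t_0+\eps)\le C\eps\sup_{\rho\le\rho_0}\frac{\Pi(\rho)}\rho+O(\eps^2),
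\]
with $C$ independent of $\rho_0$. By \eqref{eq:Pi}, this contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\theta$ and $Q$ be as above. Suppose that, with positive probability, $(0,\theta)\setminus Q$ contains an interval of length larger than $2a$. Then there is a rational $t_0>a$ such that, with positive probability, $\theta>t_0$ and $Q$ avoids $I=(t_0-a,t_0+a)$. But $l_I(t_0)\le0$, so $l_I$ is hit no later than $t_0$. This contradicts exactness for $l_I$. Thus $\theta\le2a(|Q|+1)$ almost surely, and we take expectations.
\end{proof}

\section{Application to the Cox--Ingersoll--Ross process}\label{sec:cir}

Let $a>0$, $b\in\R$, $c>0$ and $0\le x_0<l$. Consider
\[
\dd X_t=(a+bX_t)\,\dd t+c\sqrt{X_t}\,\dd B_t,\qquad X_0=x_0,\qquad T_l=\inf\{t\ge0;\ X_t=l\}.
\]
The mean of $T_l$ is finite, since $\P(X_1\ge l)$ is bounded below uniformly in the starting point. In \cite{DH13} this time is approximated when $4a/c^2$ is an integer and $b>0$. We need neither condition, so the mean-reverting case $b<0$ is included.

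\begin{proposition}
The time $T_l$ can be simulated exactly, at mean cost at most
\[
C\Bigl(1+\frac{c^2}a+\Bigl(|b|+\frac{b^2l}{c^2}\Bigr)\E[T_l]\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\delta=4a/c^2$ and $\eta(s)=-b^{-1}\log(1-4bs/c^2)$, with $\eta(s)=4s/c^2$ if $b=0$. The classical time change \cite[Lemma 4.1]{DH13} gives
\[
X_{\eta(s)}=\frac{Z_s^2}{1-4bs/c^2},\qquad Z_0=\sqrt{x_0}.
\]
So $X$ hits $l$ when $Z$ hits $f(s)=\sqrt{l(1-4bs/c^2)}$. Put
\[
H=\min\Bigl(\frac{c^2}{16|b|},\ \frac{c^4}{12800\,b^2l}\Bigr).
\]
On $[0,2H]$ we have $|4bs/c^2|\le1/2$. Hence $\eta'\ge2/c^2$ there, and $f$ is Lipschitz with constant $M=\sqrt{8l}\,|b|/c^2$. Since $H\le(40M)^{-2}$, Assumption \ref{ass} holds for $\omega(u)=Mu$.

We run one block with $r=\min(l/\bd,H)$; it uses $f$ only on $[0,2H]$. We convert its outcome into a time and a position of $X$. As $X$ is time-homogeneous, we can repeat the operation from the new position until a hit occurs.

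If $r=l/\bd$, all blocks are of the first kind and their mean number is at most $C(1+1/\delta)$. Otherwise every block but the last advances the time of $X$ by at least $2H/c^2$, so their mean number is at most $1+c^2\E[T_l]/(2H)$. We conclude as in the proof of Theorem \ref{thm:curve}.
\end{proof}

\section*{Appendix: Simulation of a hitting time in small dimension}

\begin{propA}
For $0<\delta<1$ and $0\le x\le l/2$, the time $\tau_l$ can be simulated exactly, at a mean cost bounded by an absolute constant.
\end{propA}

\begin{proof}
By scaling we take $l=1$. All implied constants below are absolute.

\emph{Step 1: the Laplace transform.} Let $a=\delta/2$, and let $\lambda_k=j_{\nu,k}^2/2$, where $j_{\nu,k}$ are the positive zeros of $J_\nu$. By \cite{Kent} and the product formula for Bessel functions,
\[
\hat f(\lambda):=\E[e^{-\lambda\tau_1}]=\frac{\phi(x^2\lambda)}{\phi(\lambda)},\qquad
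\phi(\lambda)=\sum_{k\ge0}\frac{(\lambda/2)^k}{k!\,(a)_k}=\prod_{k\ge1}\Bigl(1+\frac\lambda{\lambda_k}\Bigr),
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. For $\nu>-1$ the zeros increase with $\nu$, and $j_{\nu,k+1}>j_{\nu+2,k}$ \cite[\S\S15.22 and 15.6]{Watson}. Comparison with the indices $\pm1/2$ gives $(k-1)\pi<j_{\nu,k}<k\pi$. Thus $\lambda_2>4$ and $\sum_{k\ge2}1/\lambda_k\le1/3$. Since $\sum_k1/\lambda_k=\phi'(0)=1/\delta$, we get
\[
v_1:=\lambda_1/\delta\in[1,3/2].
\]

Suppose that $-3\le\operatorname{Re}\lambda\le1$ and $|\lambda+\lambda_1|\ge1$. The $k$th factor of $\hat f$ is $x^2+(1-x^2)\lambda_k/(\lambda_k+\lambda)$. Its modulus is at most $2$ for $k=1$ and at most $\lambda_k/(\lambda_k-3)$ for $k\ge2$. It is at most $5/8$ as soon as $k^2\pi^2\le|\operatorname{Im}\lambda|$. Therefore
\begin{equation}\tag{A.1}\label{eq:decay}
|\hat f(\lambda)|\le C\,(5/8)^{\sqrt{|\operatorname{Im}\lambda|}/\pi}.
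\end{equation}

\emph{Step 2: an envelope.} Let $\Phi(v)=\phi(-\delta v)$. Its $k$th Taylor coefficient is bounded by $1/k!$. On $[0,3/2]$ the series
\[
-\Phi'(v)=\sum_{k\ge0}\frac{(-av)^k}{k!\,(a+1)_k}
\]
is alternating with decreasing terms, so $-1\le\Phi'\le-1/2$ there. By \eqref{eq:decay}, $\tau_1$ has a continuous density $f$. Moving the line of Laplace inversion to $\operatorname{Re}\lambda=-3$ gives
\begin{equation}\tag{A.2}\label{eq:pole}
f(t)=\delta\,\frac{\Phi(x^2v_1)}{|\Phi'(v_1)|}\,e^{-\delta v_1t}+O(e^{-3t}).
\end{equation}
Hence $f\le C_1q$, where $C_1$ is absolute and $q(t)=\frac12e^{-t}+\frac\delta4e^{-\delta t/2}$ is a probability density. We draw $t$ from $q$ and accept it if $C_1U<f(t)/q(t)$.

\emph{Step 3: the acceptance test.} It suffices to compute $f(t)/q(t)$ within $O(e^{-2n})$ in $O(n^5)$ operations, for each $n\ge1$. Indeed, we then try $n=1,2,\dots$ in turn. The test is undecided after stage $n$ with probability $O(e^{-2n})$, so its mean cost is bounded.

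If $t\ge n$, we drop the remainder in \eqref{eq:pole}, which changes $f/q$ by $O(e^{-2n})$. The main term divided by $q(t)$ is a Lipschitz function of $v_1\in[1,3/2]$, with constant at most $C(1+\delta t)e^{-\delta t/2}$, which is bounded. The number $v_1$ is the fixed point of $v\mapsto v+\Phi(v)$, a contraction of ratio $1/2$. So $O(n)$ iterations, with all series truncated after $O(n)$ terms, give the required accuracy.

If $t<n$, then $q(t)\ge e^{-n}/2$, and we need $f(t)$ within $O(e^{-3n})$. Apply Poisson's summation formula with period $3n$ to $e^{-s}f(s)$, extended by zero to $s<0$. Since $f$ is bounded,
\[
f(t)+O(e^{-3n})=\sum_{j\ge0}e^{-3nj}f(t+3nj)=\frac1{3n}\sum_{k\in\mathbb Z}e^{z_kt}\hat f(z_k),
\qquad z_k=1+\frac{2\pi\mathrm ik}{3n}.
\]
By \eqref{eq:decay}, we may keep only the terms with $|k|=O(n^3)$, for which $|z_k|=O(n^2)$. The $j$th Taylor coefficient of $a\phi$ is at most $1/j!$. The product formula gives $|a\phi(z_k)|\ge a/\lambda_1\ge1/3$, and $|\hat f(z_k)|\le1$. So $O(n^2)$ terms of the series of $a\phi$ give each $\hat f(z_k)$ within $O(e^{-5n})$, which is enough.
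\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} L. Alili and P. Patie. Boundary-crossing identities for diffusions having the time-inversion property. \emph{J. Theoret. Probab.} 23 (2010) 65--84.
\bibitem{BPR} A. Beskos, O. Papaspiliopoulos and G. O. Roberts. A factorisation of diffusion measure and finite sample path constructions. \emph{Methodol. Comput. Appl. Probab.} 10 (2008) 85--104.
\bibitem{BR} A. Beskos and G. O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.} 15 (2005) 2422--2444.
\bibitem{CPY} P. Carmona, F. Petit and M. Yor. Beta-gamma random variables and intertwining relations between certain Markov processes. \emph{Rev. Mat. Iberoam.} 14 (1998) 311--367.
\bibitem{CH} N. Chen and Z. Huang. Localization and exact simulation of Brownian motion-driven stochastic differential equations. \emph{Math. Oper. Res.} 38 (2013) 591--616.
\bibitem{DH13} M. Deaconu and S. Herrmann. Hitting time for Bessel processes---walk on moving spheres algorithm (WoMS). \emph{Ann. Appl. Probab.} 23 (2013) 2259--2289.
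\bibitem{DH17} M. Deaconu and S. Herrmann. Simulation of hitting times for Bessel processes with non-integer dimension. \emph{Bernoulli} 23 (2017) 3744--3771.
\bibitem{Dev} L. Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{HT} S. Herrmann and E. Tanr\'e. The first-passage time of the Brownian motion to a curved boundary: an algorithmic approach. \emph{SIAM J. Sci. Comput.} 38 (2016) A196--A215.
\bibitem{HZ19} S. Herrmann and C. Zucca. Exact simulation of the first-passage time of diffusions. \emph{J. Sci. Comput.} 79 (2019) 1477--1504.
\bibitem{HZ20} S. Herrmann and C. Zucca. Exact simulation of first exit times for one-dimensional diffusion processes. \emph{ESAIM Math. Model. Numer. Anal.} 54 (2020) 811--844.
\bibitem{Kent} J. Kent. Some probabilistic properties of Bessel functions. \emph{Ann. Probab.} 6 (1978) 760--770.
\bibitem{KDB} D. Khurana, S. Desmettre and E. Buckwar. Exact simulation of the first-passage time of SDEs to time-dependent thresholds. arXiv:2412.13060.
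\bibitem{LKPR} K. \L atuszy\'nski, I. Kosmidis, O. Papaspiliopoulos and G. O. Roberts. Simulating events of unknown probabilities via reverse time martingales. \emph{Random Structures Algorithms} 38 (2011) 441--452.
\bibitem{Lee} J. Lee. First passage time densities through H\"older curves. arXiv:1607.04859.
\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge Univ. Press, 2010.
\bibitem{Peskir} G. Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} 14 (2002) 397--423.
\bibitem{PJR} M. Pollock, A. M. Johansen and G. O. Roberts. On the exact and $\eps$-strong simulation of (jump) diffusions. \emph{Bernoulli} 22 (2016) 794--856.
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{SS} K. K. Sabelfeld and N. A. Simonov. \emph{Random Walks on Boundary for Solving PDEs}. VSP, 1994.
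\bibitem{SSJC} R. Sawhney, D. Seyb, W. Jarosz and K. Crane. Grid-free Monte Carlo for PDEs with spatially varying coefficients. \emph{ACM Trans. Graph.} 41 (2022).
\bibitem{SW} T. Shiga and S. Watanabe. Bessel diffusions as a one-parameter family of diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973) 37--46.
\bibitem{TM} T. Taillefumier and M. O. Magnasco. A phase transition in the first passage of a Brownian process through a fluctuating boundary: implications for neural coding. arXiv:1206.6129.
\bibitem{Watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge Univ. Press, 1944.
\end{thebibliography}

\end{document}
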